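\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand\Defn[1]{\textbf{#1}}
\newcommand\eps{\varepsilon}
\renewcommand\emptyset{\varnothing}
\renewcommand\phi{\varphi}
\newcommand\Z{\mathbb{Z}}
\newcommand\R{\mathbb{R}}
\newcommand\LL{\Lambda}
\newcommand\PolL{\mathcal{P}(\LL)}
\newcommand\CM{\mathbf{CM}}
\newcommand\dvol{\mathrm{E}}
\newcommand\ind{\mathbf{1}}
\DeclareMathOperator{\relint}{relint}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\cone}{cone}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\title[Monotonicity of combinatorial mixed valuations]{A short proof of the
monotonicity of combinatorial mixed valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{combinatorial mixed valuations, discrete mixed volume, Cayley cones,
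half-open decompositions}
\subjclass[2020]{52B45, 52B20, 52A39}

\begin{document}

\begin{abstract}
    Jochemko and Sanyal (2017) showed that the combinatorial mixed valuations
    of a weakly $h^*$-monotone valuation are monotone. A short proof of this
    theorem is given in its full generality. The alternating sum that defines
    a combinatorial mixed valuation is evaluated directly on half-open
    simplicial cones, where it collapses to the value of a single set. The
    argument needs no dilations, no polynomiality, no general position, and no
    case distinction by dimension.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Up to a factor of $d!$, the mixed volume of $d$ polytopes in $\R^d$ is the
alternating sum of the volumes of their partial Minkowski sums. In spite of
the signs, this sum is nonnegative and can only grow when the polytopes are
enlarged; see~\cite[Sect.~5.1]{Schneider}. For lattice polytopes, the same
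alternating sum can be formed with the \Defn{discrete volume}
$\dvol(P) := |P \cap \Z^d|$ and with any number of polytopes.
Bihan~\cite{Bihan} proved that the resulting \emph{discrete mixed volume} is
nonnegative. Jochemko and Sanyal~\cite{JS17} showed that it is monotone, and
that the same is true for a large class of valuations. The aim of this note is
to give a short proof of their theorem.

Throughout, $\LL \subseteq \R^d$ is a lattice or a vector space over a
subfield of $\R$, and $\PolL$ is the set of \Defn{$\LL$-polytopes}, the
polytopes whose vertices belong to $\LL$. A map $\phi$ from $\PolL$ to an
abelian group $G$ is a \Defn{$\LL$-valuation} if it vanishes on $\emptyset$, is
invariant under translations by $\LL$, and satisfies
$\phi(P \cup Q) + \phi(P \cap Q) = \phi(P) + \phi(Q)$ whenever all four sets
are $\LL$-polytopes. Its \Defn{combinatorial mixed valuations} are given, for
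$r \ge 0$ and nonempty $P_1,\dots,P_r \in \PolL$, by
\[
    \CM\phi(P_1,\dots,P_r) \ := \ \sum_{I \subseteq [r]} (-1)^{r-|I|} \phi(P_I),
\]
where $[r] := \{1,\dots,r\}$, $P_I := \sum_{i \in I} P_i$, and
$P_\emptyset := \{0\}$. The value of $\phi$ on a relative interior is defined
by the following sum over the faces $F$ of $P$:
\begin{equation}\label{eqn:relint}
    \phi(\relint P) \ := \ \sum_F (-1)^{\dim P - \dim F} \phi(F).
\end{equation}
If $G$ is partially ordered, then $\phi$ is \Defn{weakly $h^*$-monotone}
provided that
\[
    \phi(\relint S) + \phi(\relint F) \ \ge \ 0
\]
for every $\LL$-simplex $S$ of positive dimension and every facet $F$ of $S$.
(The definition in~\cite{JS18} also asks for $\phi(\{0\}) \ge 0$, which we will
not need.)

\begin{thm}[{\cite[Thm.~1.1]{JS17}}]\label{thm:main}
    Let $G$ be a partially ordered abelian group and $\phi : \PolL \to G$ a
    weakly $h^*$-monotone $\LL$-valuation. For all $r \ge 0$ and all nonempty
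    $\LL$-polytopes $P_1 \subseteq Q_1, \dots, P_r \subseteq Q_r$,
    \[
        \CM\phi(P_1,\dots,P_r) \ \le \ \CM\phi(Q_1,\dots,Q_r).
    \]
\end{thm}

If $r \ge 1$ and every $P_i$ is a point, then the left-hand side vanishes, so
the theorem includes nonnegativity. For $\phi = \dvol$, the value
\eqref{eqn:relint} counts the lattice points in $\relint P$, and we recover the
results mentioned above.

\begin{cor}[\cite{Bihan,JS17}]\label{cor:dmv}
    Discrete mixed volumes of lattice polytopes are nonnegative and monotone
    with respect to inclusion.
\end{cor}

The only proof of Theorem~\ref{thm:main} that we know of is the original
one~\cite[Sects.~3.1--3.3]{JS17}. It identifies $\CM\phi(P_1,\dots,P_r)$ with a
coefficient of the polynomial $\phi(n_1P_1 + \cdots + n_rP_r)$ in the binomial
basis and computes the whole expansion in the polytope algebra. Its key step is
a dissection of all dilates of a half-open simplex into half-open products of
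simplices. This is combined with a chain of cones generated by such products,
with mixed dissections that are made half-open by a generic point, and with a
separate argument by iterated pyramids when $\dim P_{[r]} < \dim Q_{[r]}$. For
$\phi = \dvol$, a second proof by rational generating functions of Cayley cones
is sketched in~\cite[Sect.~3.5]{JS17}.

From these proofs we keep the Cayley cone, its placing triangulation, and the
idea of making the pieces half-open. Two observations replace the remaining
steps. First, on a half-open simplicial piece of the Cayley cone, the $2^r$
terms of the alternating sum can be translated so that their indicator
functions sum to that of a single set (Lemma~\ref{lem:cancel}). Hence nothing
has to be dilated. Second, if one starts from relatively open cells, then a
half-open decomposition exists for \emph{every} direction
(Lemma~\ref{lem:shift}). Hence general position and dimensions play no role,
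and the same lemma shows that $\phi$ is nonnegative on the set that is left
(Lemma~\ref{lem:pairs}). Section~\ref{sec:halfopen} treats half-open sets, and
Theorem~\ref{thm:main} is proved in Section~\ref{sec:cayley}. Beyond basic
facts on polyhedra, we use only the classical extension theorem for valuations.

\section{Valuations and half-open sets}\label{sec:halfopen}

\subsection{Indicator functions and triangulations}

We write $\ind_X$ for the indicator function of a set $X$. The extension
theorem is due to Volland~\cite{Volland} and Groemer~\cite{Groemer} for vector
spaces and to McMullen~\cite[Thm.~8.1]{McMullen} for lattices.\footnote{We
apply it only to unions of relatively open cells of one complex of
$\LL$-polytopes at a time. For such sets it amounts to the inclusion-exclusion
property, on which the proof in~\cite{JS17} relies as well.}

\begin{thm}\label{thm:ext}
    For every $\LL$-valuation $\phi : \PolL \to G$, the assignment
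    $\ind_P \mapsto \phi(P)$ extends to a homomorphism on the additive group
    generated by the functions $\ind_P$ for $P \in \PolL$.
\end{thm}

Whenever $\ind_X$ lies in this group, we denote its image by $\phi(X)$. By the
Euler relation, $\ind_{\relint P} = \sum_F (-1)^{\dim P - \dim F} \ind_F$, so
this agrees with~\eqref{eqn:relint}. In particular, $\phi$ is defined and
invariant under $\LL$-translations on \Defn{partly open $\LL$-polytopes}, by
which we mean unions of relative interiors of some faces of a $\LL$-polytope.

For finite sets of vectors $N \subseteq U$, let
\[
    C(U,N) \ := \ \Bigl\{ \sum_{a \in U} \lambda_a a \ : \
    \lambda_a \ge 0 \text{ for } a \in U, \
    \lambda_a > 0 \text{ for } a \in N \Bigr\}.
\]
Thus $C(U,\emptyset) = \cone(U)$, and $C(U,U)$ is its relative interior. The
next lemma is the standard \emph{placing triangulation};
see~\cite[Sect.~4.3]{DLRS}. We include a proof for completeness.

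\begin{lem}\label{lem:placing}
    Let $B \subseteq A \subset \R^n$ be finite sets. There are linearly
    independent sets $U_1,\dots,U_m \subseteq A$ such that
    \[
        \cone(A) \ = \ \cone(B) \uplus C(U_1,U_1) \uplus \cdots \uplus C(U_m,U_m).
    \]
\end{lem}
\begin{proof}
    Order $A$ so that $B$ comes last. For $x \in \cone(A)$, let $\lambda(x)$ be
    the lexicographically smallest point of the polyhedron
    $\{ \lambda \in \R_{\ge 0}^A : \sum_a \lambda_a a = x \}$, and let $U$ be
    its support. Note that $x \in \cone(B)$ if and only if $U \subseteq B$.
    Suppose that $\mu \in \R^A_{\ge 0}$ also has support $U$, and put
    $y = \sum_a \mu_a a$. Then $\mu = \lambda(y)$, for otherwise
    $\lambda(x) + \eps(\lambda(y) - \mu)$ with small $\eps > 0$ would be a
    lexicographically smaller nonnegative representation of $x$. Hence the
    points $y$ for which $\lambda(y)$ has support $U$ are exactly those of
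    $C(U,U)$. Each of them is a positive combination of $U$ in only one way, so
    $U$ is linearly independent. Grouping the points of
    $\cone(A) \setminus \cone(B)$ by support gives the partition.
\end{proof}

\subsection{Half-open sets}

For $X \subseteq \R^n$ and $u \in \R^n$, define
\[
    X^u \ := \ \{ x \in \R^n : x + \eps u \in X
    \text{ for all sufficiently small } \eps > 0 \}.
\]
We call $X$ \Defn{half-open} if $X^u = X$ for some $u \neq 0$. For generic $u$,
this operation underlies the half-open decompositions of K\"oppe and
Verdoolaege~\cite[Thm.~3]{KV}; see also~\cite[Sect.~3]{JS18}. Here $u$ is
arbitrary.

\begin{lem}\label{lem:shift}
    Let $u \in \R^n$.
    \begin{enumerate}
        \item[\rm (i)] If $X = X_1 \uplus \cdots \uplus X_m$ for convex sets
            $X_k$, then $X^u = X_1^u \uplus \cdots \uplus X_m^u$.
        \item[\rm (ii)] Let $U \subset \R^n$ be linearly independent. If $u$ is
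            not in the span of $U$, then $C(U,U)^u = \emptyset$. If
            $u = \sum_{a \in U} u_a a$, then $C(U,U)^u = C(U,N)$ for
            $N = \{ a \in U : u_a \le 0 \}$.
    \end{enumerate}
\end{lem}
\begin{proof}
    (i) The sets $X_k^u$ are disjoint and contained in $X^u$. For $x \in X^u$,
    the finitely many intervals $\{ \eps > 0 : x + \eps u \in X_k \}$ cover
    some interval $(0,\eps_0)$. One of them has infimum $0$, and then
    $x \in X_k^u$.

    (ii) If $x \in C(U,U)^u$, then both $x$ and $u$ lie in the span of $U$. In
    coordinates, $\lambda_a + \eps u_a > 0$ holds for all small $\eps > 0$ if
    and only if $\lambda_a > 0$, or $\lambda_a = 0$ and $u_a > 0$.
\end{proof}

The next lemma is the only place where the hypothesis of
Theorem~\ref{thm:main} enters. The case of a half-open simplex appears
in~\cite[Lem.~3.10]{JS17}.

\begin{lem}\label{lem:pairs}
    Let $\phi$ be a weakly $h^*$-monotone $\LL$-valuation. If a partly open
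    $\LL$-polytope $Y$ is half-open, then $\phi(Y) \ge 0$.
\end{lem}
\begin{proof}
    Let $Y$ be a union of relatively open faces of $R \in \PolL$, with
    $Y = Y^u$ and $u \neq 0$. Lemma~\ref{lem:placing}, applied to
    $A = \{ (v,1) : v \text{ vertex of } R \}$ and $B = \emptyset$, partitions
    $R$ into relatively open $\LL$-simplices. Each of them lies in the relative
    interior of a single face of $R$. So $Y$ is the union of some of them, and
    by Lemma~\ref{lem:shift}(i), $Y = Y^u$ is a finite disjoint union of sets
    $(\relint S)^u$ for $\LL$-simplices $S$.

    Suppose that $(\relint S)^u \neq \emptyset$, and let $V$ be the vertex set
    of $S$. Lemma~\ref{lem:shift}(ii), applied to $V \times \{1\}$ and the
    direction $(u,0)$, shows that $u = \sum_{v \in V} u_v v$ with
    $\sum_{v \in V} u_v = 0$ and
    \[
        (\relint S)^u \ = \ \biguplus_{N \subseteq T \subseteq V} \relint \conv(T),
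        \qquad \text{where } N = \{ v \in V : u_v \le 0 \}.
    \]
    Since $u \neq 0$, both signs occur among the $u_v$. Thus $N \neq \emptyset$
    and there is a vertex $w \in V \setminus N$. Pair every $T \not\ni w$ with
    $T \cup \{w\}$. Each pair gives a $\LL$-simplex of positive dimension
    together with a facet, and so contributes a nonnegative amount to $\phi(Y)$.
\end{proof}

\section{Combinatorial mixed valuations and Cayley cones}\label{sec:cayley}

Let $e_1,\dots,e_r$ be the unit vectors of $\R^r$, and put
$e_I := \sum_{i \in I} e_i$. The \Defn{slice} of a set
$X \subseteq \R^d \times \R^r$ at $I \subseteq [r]$ is
\[
    X(I) \ := \ \{ x \in \R^d : (x,e_I) \in X \}.
\]

\subsection{Cancellation in a simplicial cone}

We first compute the alternating sum over the slices of a single cone. The
computation is a half-open analog of the formula of Haase, Juhnke-Kubitzke,
Sanyal, and Theobald~\cite[Prop.~2.8]{HKST} for polytopes in independent
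subspaces. Cancelling translates of cells is also the idea behind the classical
mixed-cell formula for the mixed volume and behind Bihan's proof~\cite{Bihan}.

\begin{lem}\label{lem:cancel}
    Let $U \subseteq \LL \times \{e_1,\dots,e_r\}$ be linearly independent, let
    $\emptyset \neq N \subseteq U$, and put $D = C(U,N)$. Suppose that
    $U \setminus N$ contains a vector $(v_i,e_i)$ for every $i \in [r]$. Then
    the slices of $D$ are partly open $\LL$-polytopes, and there is a partly
    open $\LL$-polytope $Y$ that is half-open and satisfies
    \[
        \sum_{I \subseteq [r]} (-1)^{r-|I|} \phi(D(I)) \ = \ \phi(Y)
    \]
    for every $\LL$-valuation $\phi$.
\end{lem}
\begin{proof}
    Let $W_i := \{ (v,e_i) \in U : v \neq v_i \}$ and
    $W := W_1 \cup \cdots \cup W_r$, so that $N \subseteq W$. For
    $a = (v,e_i) \in W$, put $\bar a := v - v_i \in \LL$. These vectors are
    linearly independent, because $(\bar a,0) = a - (v_i,e_i)$. On their span we
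    use coordinates $y = \sum_{a \in W} \lambda_a \bar a$, and we set
    \[
        s_i \ := \ \sum_{a \in W_i} \lambda_a, \qquad
        K \ := \ \{ y : \lambda_a \ge 0 \text{ for } a \in W, \
        \lambda_a > 0 \text{ for } a \in N \}.
    \]
    A vector $\sum_{a \in U} \lambda_a a$ has second component $e_I$ if and only
    if the coefficient of $(v_i,e_i)$ is $1 - s_i$ for $i \in I$ and $-s_i$ for
    $i \notin I$. Its first component is then $y + \sum_{i \in I} v_i$. As
    $(v_i,e_i) \notin N$, the only condition that $D$ imposes on these $r$
    coefficients is nonnegativity. Hence
    \[
        D(I) \ = \ K_I + \sum_{i \in I} v_i, \qquad \text{where }
        K_I := \{ y \in K : s_i \le 1 \text{ for } i \in I, \
        s_i = 0 \text{ for } i \notin I \}.
    \]
    The alternating sum of the translated slices factors:
    \begin{equation}\label{eqn:factor}
        \sum_{I \subseteq [r]} (-1)^{r-|I|} \ind_{K_I}
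        \ = \ \ind_K \prod_{i=1}^r
        \bigl( \ind_{\{s_i \le 1\}} - \ind_{\{s_i = 0\}} \bigr) \ = \ \ind_Y,
    \end{equation}
    where $Y := \{ y \in K : 0 < s_i \le 1 \text{ for all } i \in [r] \}$, a set
    that may be empty. The sets $K_I$ and $Y$ arise from the $\LL$-polytope
    \[
        \{ y : \lambda_a \ge 0 \text{ for } a \in W, \ s_i \le 1 \text{ for } i \in [r] \}
        \ = \ \sum_{i=1}^r \conv\bigl( \{0\} \cup \{ \bar a : a \in W_i \} \bigr)
    \]
    by making some valid inequalities strict or tight. So they are partly open
    $\LL$-polytopes, and the formula follows from~\eqref{eqn:factor},
    Theorem~\ref{thm:ext}, and translation invariance.

    To see that $Y$ is half-open, pick $b \in N$, say $b \in W_j$, and let
    $u := -\bar b \neq 0$. Passing from $y$ to $y + \eps u$ lowers $\lambda_b$
    and $s_j$ by $\eps$ and fixes all other $\lambda_a$ and $s_i$. The two
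    affected conditions in the definition of $Y$ are $\lambda_b \in (0,\infty)$
    and $s_j \in (0,1]$. For either interval, a number $t$ belongs to it if and
    only if $t - \eps$ does for all small $\eps > 0$. Thus $Y^u = Y$.
\end{proof}

\subsection{Monotonicity}

It remains to cut the difference of two Cayley cones into pieces of this kind.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
    For $r = 0$ both sides equal $\phi(\{0\})$, so let $r \ge 1$. Put
    \[
        B := \{ (v,e_i) : i \in [r], \ v \text{ vertex of } P_i \}, \qquad
        A := B \cup \{ (v,e_i) : i \in [r], \ v \text{ vertex of } Q_i \}.
    \]
    The slices at $I$ of the \Defn{Cayley cones} $\cone(B)$ and $\cone(A)$ are
    $P_I$ and $Q_I$, respectively. Choose any points $p_i \in P_i$ and let
    $q := \sum_{i=1}^r (p_i,e_i)$. Both cones are closed, convex, and contain
    $q$, so they are fixed by $X \mapsto X^q$. We apply this operation to the
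    partition in Lemma~\ref{lem:placing} and discard empty sets. By
    Lemma~\ref{lem:shift},
    \begin{equation}\label{eqn:partition}
        \cone(A) \ = \ \cone(B) \uplus D_1 \uplus \cdots \uplus D_l,
    \end{equation}
    where each $D_k$ has the form $C(U,N)$ with $U \subseteq A$ linearly
    independent, $q = \sum_{a \in U} q_a a$, and
    $N = \{ a \in U : q_a \le 0 \}$.

    Every $D_k$ satisfies the hypotheses of Lemma~\ref{lem:cancel}. Indeed, the
    origin lies in $\cone(B)$ and hence not in $D_k$, so $N \neq \emptyset$.
    Moreover, for every $i$ the $e_i$-coordinate of $q$ is $1$, so $q_a > 0$ for
    some $a = (v_i,e_i) \in U$. Let $Y_k$ be the set that
    Lemma~\ref{lem:cancel} provides for $D_k$.

    Slicing~\eqref{eqn:partition} at $I$ gives
    $\phi(Q_I) - \phi(P_I) = \sum_k \phi(D_k(I))$. Taking the alternating sum
    over all $I \subseteq [r]$, we obtain
    \begin{equation}\label{eqn:formula}
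        \CM\phi(Q_1,\dots,Q_r) - \CM\phi(P_1,\dots,P_r)
        \ = \ \phi(Y_1) + \cdots + \phi(Y_l).
    \end{equation}
    By Lemma~\ref{lem:pairs}, every term on the right is nonnegative.
\end{proof}

The sets $Y_k$ do not depend on $\phi$, and~\eqref{eqn:formula} holds for every
$\LL$-valuation. For $\phi = \dvol$, its right-hand side counts lattice points,
so Corollary~\ref{cor:dmv} requires neither Theorem~\ref{thm:ext} nor
Lemma~\ref{lem:pairs}.

\end{document}
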